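\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}
\usepackage{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newcommand{\runin}[1]{\par\vspace{0.3\baselineskip}\noindent\textbf{#1}\hspace{0.8em}}

\newtheorem{openproblem}{Open Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\dist}{\mathrm{d}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}

\title{A Simple Sublinear Approximation Algorithm\\ for Minimum Dilation Trees}
\author{Claude}
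\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{minimum dilation tree} of $n$ points is a spanning tree that minimizes the largest ratio between the tree distance and the true distance of two points. De Berg, Conradi, Kramer, Nusser and Wong recently obtained the first sublinear approximation for this problem in the Euclidean plane, with ratio $O(n^{14/15}\log^3 n)$ and running time $O(n^5\log n)$.

We give a short, self-contained proof of their theorem. Our algorithm greedily deletes edges from the complete graph, takes a minimum spanning tree of what remains, and shortcuts its long paths. The analysis needs no geometry beyond the triangle inequality. It yields an $O(n^{4/5}\log^{1/5}n)$-approximation in $O(n^4\log^2 n)$ time, in every metric space.
\end{abstract}

\section{Introduction}

A spanning tree connects a point set with as few edges as possible, and its dilation tells us what this economy costs in distance. Let $S$ be a set of $n\ge 2$ points in a metric space, and write $|pq|$ for the distance between $p$ and $q$. In a spanning tree $T$ on $S$, an edge $pq$ has length $|pq|$, and $\dist_T(p,q)$ is the length of the path from $p$ to $q$. The \emph{dilation} of $T$ is $\max_{p\neq q}\dist_T(p,q)/|pq|$. We write $\opt$ for the smallest dilation of a spanning tree on $S$.

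Eppstein~\cite{Eppstein} asked whether a tree of dilation $\opt$, or close to it, can be found efficiently for points in the plane. Cheong, Haverkort and Lee~\cite{CHL} proved that the exact problem is NP-hard. They also showed that the minimum spanning tree (MST), whose dilation is at most $n-1$, can be off by a factor $\Omega(n)$. The linear ratio stood until de Berg, Conradi, Kramer, Nusser and Wong~\cite{BCKNW} gave an $O(n^{14/15}\log^3 n)$-approximation that runs in $O(n^5\log n)$ time. Their proof is long and depends on the topology of the plane. It builds polygons from the Delaunay triangulation, decomposes them into junction trees, and cuts them with the help of two families of obstructions. They close with the following question.

\begin{openproblem}\label{op}
Does a sublinear approximation extend to higher dimensions, or to doubling spaces?
\end{openproblem}

\subsection{Our contribution}

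We prove the main theorem of~\cite{BCKNW} with a nine-line algorithm and three lemmas. The same proof improves both bounds and answers Open Problem~\ref{op}.

\begin{theorem}[Main theorem]\label{thm:main}
For $n$ points in any metric space, and in particular in the Euclidean plane, a deterministic algorithm computes an $O(n^{4/5}\log^{1/5}n)$-approximation of the minimum dilation tree in $O(n^4\log^2 n)$ time. The tree has dilation $O(\opt^{5/2}\sqrt{n\log n})$.
\end{theorem}

We keep the overall strategy of~\cite{BCKNW}: make cuts from coarse to fine along a compressed sequence of scales, show that tree paths stay local, turn locality into a length bound, and fall back on the MST when $\opt$ is large. The simplification comes from the choice of cuts. One greedy rule selects them all, and a doubling argument shows that it works, so no obstruction has to be defined or detected. Accordingly, we do not recover the classification of hard planar instances in~\cite{BCKNW}. We use no result of that paper, or of any other.

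\subsection{Other related work}

\runin{Bounded spread.} For general metrics, B\u{a}doiu, Indyk and Sidiropoulos~\cite{BIS} compute a tree embedding of distortion $(\opt\cdot\log n)^{O(\sqrt{\log\Delta})}$, where $\Delta$ is the ratio of the largest to the smallest distance. Our bounds do not depend on $\Delta$.

\runin{Unweighted graphs.} Emek and Peleg~\cite{EP} give an $O(\log n)$-approximation for spanning trees of unweighted graphs by recursing on balanced separators. Like them, we use that a vertex of an optimal tree leaves a separator that can be recognized in the input. We also use that a path with short edges passes close to every vertex of the tree path between its ends. This fact is familiar from embeddings of graph metrics into trees; see Chepoi, Dragan, Newman, Rabinovich and Vax\`es~\cite{CDNRV}.

\runin{Tree partitions.} Our last step cuts a tree into $O(n/m)$ pieces of size $m$. This is a standard device~\cite{Frederickson}, which Aronov et al.~\cite{Aronov} apply to the MST to build sparse graphs of small dilation.

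\section{Preliminaries}\label{sec:prelim}

We work in the real RAM model, and logarithms have base $2$. The path between $p$ and $q$ in a tree $T$ is denoted by $\pi_T(p,q)$. If $T$ is an MST of a graph that contains the edge $pq$, then no edge of $\pi_T(p,q)$ is longer than $|pq|$. Hence the MST of $S$ has dilation at most $n-1$, and $1\le\opt\le n-1$.

\runin{Scales.} The first \emph{scale} is the largest distance in $S$. A scale $r$ is followed by the largest distance in $S$ that is smaller than $r/5$, as long as there is one.

\begin{observation}\label{obs:scales}
There are $O(n\log n)$ scales, and for all distinct $p,q\in S$ some scale $r$ satisfies $|pq|\le r\le 5|pq|$.
\end{observation}
\begin{proof}
Each distance $|pq|$ lies in $[\mu,n\mu]$, where $\mu$ is the length of the longest edge on the MST path from $p$ to $q$. There are at most $n-1$ such intervals, and each contains $O(\log n)$ scales. For the second part, take the last scale $r\ge|pq|$. If $|pq|<r/5$, the next scale would also be at least $|pq|$.
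\end{proof}

\runin{Clusters.} For a scale $r$, an \emph{$r$-cluster} is a connected component of the graph on $S$ that joins all pairs at distance at most $r$. A cluster comes with its scale, so one set of points may count as several clusters. The \emph{parent} of a cluster is the cluster of the preceding scale that contains it.

\runin{Weights.} The algorithm has a parameter $t\ge2$, which should be thought of as a guess for $2\,\opt$.

\begin{definition}[Serving and weight]
A point $v$ \emph{serves} a pair $pq$ if $|pv|+|vq|\le t|pq|$. For a cluster $K$ and $v\in K$, let $H(K,v)$ be the graph on $K$ whose edges are the pairs that $v$ does not serve. The \emph{weight} $w_K(v)$ is the number of points of $K$ outside a largest component of $H(K,v)$.
\end{definition}

Thus $v$ has large weight if it splits $K$ evenly once the pairs it serves are removed.

\section{Technical overview}

Consider the two rows of points $\{1,\dots,n/2\}\times\{0,4\}$, a bad instance for the MST~\cite{CHL,BCKNW}. The MST consists of both rows and a single rung, so some other rung closes a very long cycle of short edges. Now pick a point $v$ and delete all short edges that it serves, except those at $v$. We call $v$ a \emph{hub}. For $t\ge9$, a path of short edges can now get from the left of $v$ to its right only through $v$, so no cycle of short edges reaches both sides. A deleted edge $pq$ is replaced by the detour $p,v,q$, at the cost of a factor $t$.

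In general, we want enough hubs to confine every cycle of short edges to a small ball. The danger is that one hub deletes the detour through another, so that the factors $t$ multiply. We exclude this by keeping the hubs at scale $r$ more than $t^2r$ apart.

Now a useless hub may block a useful one nearby. To control this, we choose hubs in order of decreasing weight. Suppose that a cycle of short edges survives and contains two distant points, and follow the path between them in an optimal tree. Each vertex of this path separates the points behind it from those ahead. If it is blocked, then the blocking hub cuts off at least as many points as the smaller of these two sides. That hub does not cut the cycle, so the points it cuts off are attached to the path close by. Hence, in the first half of the walk, the number of points behind us doubles at regular intervals, which can happen only $\log n$ times. The count is in the spirit of the bound on light edges in a heavy-light decomposition~\cite{ST}, a tool that also appears in~\cite{BCKNW}.

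Once all such cycles are confined, the MST of the remaining graph joins the ends of every remaining edge by a path that stays near them. The path may still have many edges, and we repair this by shortcutting.

\runin{Organization.} Section~\ref{sec:shortcut} describes the shortcuts. Section~\ref{sec:algorithm} states and analyses the algorithm, and Section~\ref{sec:conclusion} concludes.

\section{Shortcutting a tree}\label{sec:shortcut}

\begin{lemma}[Shortcuts]\label{lem:shortcut}
Given a spanning tree $T$ on $S$ and an integer $m\ge1$, we can compute in $O(n^2)$ time a spanning tree $T'$ on $S$ with the following property. If the edges of $\pi_T(p,q)$ have length at most $r$ and its vertices have pairwise distance at most $D$, then
\[\dist_{T'}(p,q)\le 3(n/m)D+8mr.\]
\end{lemma}
\begin{proof}
Call an edge $e$ of $T$ \emph{central} if both components of $T-e$ have at least $m$ vertices. An edge between two central edges is central, so the central edges form a subtree $C$, possibly empty. The leaves of $C$ have disjoint sets of at least $m$ vertices on their far sides. So $C$ has at most $n/m$ leaves, and it splits into at most $2n/m$ paths whose inner vertices have degree two in $C$. Cut these into \emph{segments} of at most $m$ edges, at most $3n/m$ segments in total.

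In each segment, replace a longest edge $e$ by the edge that joins the two ends of the segment. The new edge has length at most $m|e|$, so the ends of $e$ stay connected by a path of length at most $2m|e|$. The resulting graph $T'$ is connected and has $n-1$ edges, so it is a tree.

Only the first $m$ and the last $m$ edges of $\pi_T(p,q)$ can fail to be central, and they cost at most $2mr$. The rest of the path consists of whole segments and at most two partial ones. In $T'$, we cross a whole segment by its new edge, of length at most $D$. We cross a partial segment along its own edges, at cost at most $mr$, plus at most $2mr$ if one of them was replaced.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\subsection{Description of the algorithm}

Algorithm~\ref{alg} builds a set $X_K$ of hubs for every cluster $K$, by the usual greedy construction of nested nets. The hubs copied from the parent are \emph{inherited}, and need not lie in $K$. The hubs added while processing $K$ are \emph{new}. From here on, $G$ is the graph left after all deletions.

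\begin{algorithm}[ht]
\caption{A tree of dilation $O(t^{5/2}\sqrt{n\log n})$, provided that $t\ge2\,\opt$.}\label{alg}
\begin{algorithmic}[1]
\Require Point set $S$, parameter $t\ge2$
\Ensure Spanning tree $T'$ on $S$
\State $G\gets$ the complete graph on $S$
\For{each scale $r$ in decreasing order, and each $r$-cluster $K$}
  \State $X_K\gets$ the hub set of the parent of $K$, or $\emptyset$ at the first scale
  \For{$v\in K$ in order of non-increasing weight $w_K(v)$}
    \If{$|uv|>t^2r$ for all $u\in X_K$}
      \State Add $v$ to $X_K$
      \State Delete from $G$ all edges $pq$ with $p,q\in K\setminus\{v\}$ and $|pq|\le r$ that $v$ serves
    \EndIf
  \EndFor
\EndFor
\State $T\gets$ an MST of $G$
\State \textbf{return} the tree $T'$ of Lemma~\ref{lem:shortcut}, for $m=\lceil\sqrt{t^3n\log n}\,\rceil$
\end{algorithmic}
\end{algorithm}

The following is immediate from the construction, since consecutive scales differ by a factor greater than $5$.

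\begin{observation}\label{obs:hubs}
Let $K$ be an $r$-cluster.
\begin{enumerate}
\item[(a)] Distinct hubs in $X_K$ are more than $t^2r$ apart, and distinct inherited hubs are more than $5t^2r$ apart.
\item[(b)] Every $v\in K$ is within distance $t^2r$ of an inherited hub, or of a new hub $b$ with $w_K(b)\ge w_K(v)$.
\end{enumerate}
\end{observation}

\subsection{Correctness}

We need two properties of $G$. The first holds for every $t\geq 2$, and shows in particular that $G$ is connected.

\begin{lemma}[Detours]\label{lem:detour}
If a hub $v$ deletes the edge $pq$, then $pv$ and $vq$ are edges of $G$.
\end{lemma}
\begin{proof}
Let $pq$ be deleted by $v$ while processing the $r$-cluster $K$, so that $|pv|\le t|pq|\le tr$. Suppose that $pv$ is deleted by $v'$ while processing an $r'$-cluster $K'$. Then $v'\ne v$ and $|pv|\le r'$. As $v'$ serves $pv$,
\[|vv'|\le t|pv|\le t^2\min\{r,r'\}.\]
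Both clusters contain $p$, so they are equal or one is an ancestor of the other. The hub set of the one with scale $\min\{r,r'\}$ therefore contains both $v$ and $v'$, contradicting Observation~\ref{obs:hubs}(a). The same argument applies to $vq$.
\end{proof}

\begin{lemma}[Locality]\label{lem:local}
Let $t\ge2\,\opt$, let $r$ be a scale, and let $Z$ be a cycle in $G$ whose edges have length at most $r$. Then any two vertices of $Z$ are at distance at most $60\,t^3r\log n$.
\end{lemma}
\begin{proof}
Let $K$ be the $r$-cluster that contains $Z$, and put $R=t^3r$. Fix a spanning tree $T^*$ on $S$ of dilation at most $t/2$. Let $x,y$ be distinct vertices of $Z$, and let $P=\pi_{T^*}(x,y)$ have length $\ell\ge|xy|$. We will bound $\ell$.

The paths of $T^*$ between consecutive vertices of $Z$ have length at most $tr$, and together they cover $P$. Hence
\begin{equation}\label{eq:near}
\text{every edge of $P$ has length at most $tr$, and every vertex of $P$ is within $tr$ of $Z$.}
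\end{equation}
The \emph{projection} of $p\in S$ is the vertex of $P$ closest to $p$ in $T^*$. Let $f(p)\in[0,\ell]$ be the distance along $P$ from $x$ to this vertex. If $f(p)\neq f(q)$, then $\pi_{T^*}(p,q)$ contains the part of $P$ between the two projections. In particular,
\begin{equation}\label{eq:lip}
|f(p)-f(q)|\le t|pq|\qquad\text{for all }p,q\in S.
\end{equation}
Exchanging $x$ and $y$ if necessary, we assume that at most half of the points $p\in K$ have $f(p)<\ell/2$.

The first claim says that points near $P$ have large weight.

\begin{claim}\label{cl:lower}
Let $z$ be a vertex of $P$ with $f(z)\le\ell/2$, and let $v$ be a point of $K$ closest to $z$. Then $w_K(v)\ge|L|$, where $L=\{p\in K: f(p)<f(z)\}$.
\end{claim}
\begin{claimproof}
Let $p\in L$ and $q\in K\setminus L$, so that $z$ lies on $\pi_{T^*}(p,q)$. By the choice of $v$, we have $|pv|\le2|pz|$ and $|vq|\le2|zq|$. Hence $|pv|+|vq|\le2\,\dist_{T^*}(p,q)\le t|pq|$, that is, $v$ serves $pq$. So every component of $H(K,v)$ avoids $L$ or avoids $K\setminus L$, and both sets have at least $|L|$ points.
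\end{claimproof}

The second claim says that a hub, having failed to cut $Z$, gets all of its weight from points that project close to it.

\begin{claim}\label{cl:upper}
If $b$ is a new hub of $K$, then at least $w_K(b)$ points $p\in K$ satisfy $|f(p)-f(b)|\le2R$.
\end{claim}
\begin{claimproof}
The edges of $Z$ not incident to $b$ were not deleted, so $b$ does not serve them. As $Z$ is a cycle, $Z\setminus\{b\}$ thus lies in a single component $A$ of $H(K,b)$. We have $|K\setminus A|\ge w_K(b)$, so it suffices to prove the inequality for every $p\in K\setminus A$.

Walk from $p$ to $A$ inside $K$ with steps of length at most $r$. Let $u'$ be the first point of the walk that lies in $A$ or has $f(u')\ne f(p)$, and let $u$ be its predecessor. Then $u\notin A$ and $f(u)=f(p)$. If $u'\in A$, then $u$ is within $r$ of $A$. Otherwise, the path $\pi_{T^*}(u,u')$, of length at most $tr$, meets $P$, and $u$ is within $2tr$ of $Z$ by~\eqref{eq:near}. In both cases, some $c\in A\cup\{b\}$ has $|uc|\le2tr$.

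Either $c=b$, or $uc$ is not an edge of $H(K,b)$ and so $b$ serves it. Either way, $|ub|\le t|uc|\le2t^2r$. By~\eqref{eq:lip}, $|f(p)-f(b)|=|f(u)-f(b)|\le2R$.
\end{claimproof}

Let $N(s)$ be the number of points $p\in K$ with $f(p)\le s$. We show that
\begin{equation}\label{eq:double}
N(s+15R)\ge2N(s)\qquad\text{whenever }s\ge0\text{ and }s+15R\le\ell/2.
\end{equation}
By~\eqref{eq:near}, the vertices $z$ of $P$ with $s+4R<f(z)\le s+11R$ form a subpath $Q$ of length at least $5R$. Suppose that each vertex of $Q$ is within $2t^2r$ of an inherited hub. The hubs of consecutive vertices are then within $4t^2r+tr\le5t^2r$ of each other, so they all coincide by Observation~\ref{obs:hubs}(a). The ends of $Q$ are thus at distance at most $4t^2r$, and $Q$ has length at most $4R$, a contradiction.

So some vertex $z$ of $Q$ is more than $2t^2r$ away from all inherited hubs. Let $v$ be a point of $K$ closest to $z$. By~\eqref{eq:near} we have $|zv|\le t^2r$, so no inherited hub is within $t^2r$ of $v$. Observation~\ref{obs:hubs}(b) and Claim~\ref{cl:lower} give a new hub $b$ with
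\[|zb|\le2t^2r\qquad\text{and}\qquad w_K(b)\ge w_K(v)\ge N(s).\]
By~\eqref{eq:lip}, $|f(b)-f(z)|\le2R$. By Claim~\ref{cl:upper}, at least $N(s)$ points $p\in K$ therefore satisfy $|f(p)-f(z)|\le4R$, and hence $s<f(p)\le s+15R$. This proves~\eqref{eq:double}.

Since $f(x)=0$, we have $N(0)\ge1$. Iterating~\eqref{eq:double} gives $2^{\lfloor\ell/(30R)\rfloor}\le n$, and so $\ell<30R(\log n+1)\le60R\log n$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First consider one run of Algorithm~\ref{alg} with $t\ge2\,\opt$. Let $pq$ be an edge of $G$, and choose a scale $r$ with $|pq|\le r\le5|pq|$. As $T$ is an MST of $G$, the edges of $\pi_T(p,q)$ have length at most $r$. This path is either the edge $pq$ or forms a cycle with it, so by Lemma~\ref{lem:local} its vertices have pairwise distance at most $60t^3r\log n$. Lemma~\ref{lem:shortcut} and the choice of $m$ give
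\[\dist_{T'}(p,q)\le180\,(n/m)\,t^3r\log n+8mr=O\bigl(t^{3/2}\sqrt{n\log n}\bigr)\cdot|pq|.\]
By Lemma~\ref{lem:detour}, any other pair $pq$ is joined by two edges of $G$ of total length at most $t|pq|$. Hence $T'$ has dilation $O(t^{5/2}\sqrt{n\log n})$.

We run the algorithm for every power of two $t$ with $2\le t\le4n$. Among the resulting trees and the MST of $S$, we return one of smallest dilation. One run has $2\,\opt\le t<4\,\opt$, so the output has dilation $O(\opt^{5/2}\sqrt{n\log n})$, and also at most $n-1$. Up to a constant factor, the approximation ratio is at most
\[\min\Bigl\{\frac n\opt,\ \opt^{3/2}\sqrt{n\log n}\Bigr\}\le\Bigl(\frac n\opt\Bigr)^{3/5}\Bigl(\opt^{3/2}\sqrt{n\log n}\Bigr)^{2/5}=n^{4/5}\log^{1/5}n.\]

It remains to bound the running time. The scales are found by sorting the distances. At one scale, finding the clusters and copying their hub sets takes $O(n^2)$ time. For each of the $n$ points, computing its weight, testing it against the hubs and deleting its edges takes $O(n^2)$ time. By Observation~\ref{obs:scales}, the loop takes $O(n^4\log n)$ time, which dominates the $O(n^2)$ time for computing $T$, $T'$ and the dilation of $T'$. There are $O(\log n)$ runs, for a total of $O(n^4\log^2n)$.
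\end{proof}

\section{Conclusion}\label{sec:conclusion}

A sublinear approximation of the minimum dilation tree needs no geometry: it suffices to choose well-separated hubs, with the most balanced separators first. We have not tried to optimize the constants or the running time.

The factor $\sqrt n$ in our dilation bound arises only from Lemma~\ref{lem:shortcut}. Before that step, Lemmas~\ref{lem:detour} and~\ref{lem:local} show that for $2\,\opt\le t<4\,\opt$, the path in $T$ between any two points $p,q$ stays within distance $O(\opt^4\log n)\cdot|pq|$ of $p$. This suggests a natural question: can a tree of dilation $(\opt\cdot\log n)^{O(1)}$ be computed in polynomial time?

\end{document}
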